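\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dec}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quantum charges and the fundamental group:\\
A short route to the topological superselection sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brunetti and Ruzzi on the superselection sectors induced by the topology of a globally hyperbolic spacetime. We first show that a 1--cocycle of the observable net is the same thing as a topologically trivial 1--cocycle with an action of the fundamental group. The tensor structure is then inherited from the trivial case. The topological dimension is obtained by counting projections, and existence by letting the group act on a direct sum. The equivalence between 1--cocycles and sharply localized net representations is also reproved. As a by-product, a sector with finite statistics is identified with a pair formed by a Doplicher--Haag--Roberts sector and an irreducible finite dimensional representation of the fundamental group. Its topological dimension therefore divides its statistical dimension.
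\end{abstract}

\tableofcontents

\section{Introduction}

A charge carried around a non-contractible loop may come back changed, although nothing can be detected along any small piece of the loop. The Aharonov--Bohm effect \cite{AB} is the familiar instance. In local quantum theory charges label superselection sectors, whose composition, statistics and conjugation were derived by Doplicher, Haag and Roberts (DHR) \cite{DHR}. Roberts recast their analysis in terms of charge transporters, or 1--cocycles \cite{Rob}, and in this form it was carried to curved spacetimes in \cite{GLRV,Ruz}. The sectors of those works are \emph{topologically trivial}: transport around a loop is the identity.

Brunetti and Ruzzi \cite{BR} removed this restriction. Our aim is a short proof of their results, under their hypotheses, which are recalled in Section \ref{sec:net}. The numbers in brackets refer to \cite{BR}.

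\begin{Main}
Let $M$ be a connected 4--dimensional globally hyperbolic spacetime, and let $\rZ^1$ be the category of 1--cocycles of the observable net.
\begin{itemize}
\item[(A)] The values of a 1--cocycle on the loops over a diamond are localized in that diamond \emph{[4.1]}.
\item[(B)] $\rZ^1$ is equivalent to the category of sharply localized net representations \emph{[4.3]}.
\item[(C)] Every 1--cocycle is the join of its topological and charge components. Every joinable pair gives a 1--cocycle having, up to equivalence, that pair as components \emph{[6.7]}.
\item[(D)] $\rZ^1$ is a symmetric tensor $\mathrm{C}^*$--category, and its objects with finite statistics have conjugates \emph{[5.6]}. If such an object is irreducible, its values on the loops over a diamond generate a factor of type $\mathrm{I}_\tau$, with $\tau$ at most the statistical dimension \emph{[6.10]}.
\item[(E)] Every irreducible $n$--dimensional unitary representation of $\pi_1(M)$ is carried, with infinite multiplicity, by an irreducible 1--cocycle whose statistical and topological dimensions equal $n$ \emph{[7.1]}.
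\end{itemize}
\end{Main}

In \cite{BR} the tensor structure, left inverses and conjugates are built first, by repeating for general 1--cocycles the constructions of \cite{Ruz}. The splitting comes afterwards and is shown to respect them. We reverse the order, and the proof then has three ingredients. First, the splitting is an \emph{isomorphism of categories} between $\rZ^1$ and topologically trivial 1--cocycles with an action of $\pi_1(M)$. Nothing has to be constructed twice, and (E) becomes a computation with a direct sum. Secondly, the vanishing of one antisymmetrizer or symmetrizer bounds the number of summands of the charge component. This gives the factor in (D) without conjugates or traces. Thirdly, the geometry is done by sliding along a timelike flow, which replaces the construction of shrinking sequences of diamonds in \cite[Appendix B]{BR}.

The definitions, the formulas for the components and the join, and the deduction of (A) from a deformation of curves are due to Brunetti and Ruzzi. So is the observation that loops act by self-intertwiners of the charge component \cite[Theorem 6.4]{BR}, which we take as the organizing principle. We prove all that we use of this. The recursion in Lemma \ref{pauli} is due to DHR, and objects with a group action are a standard categorical device.

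Among later works, Vasselli describes these sectors as sections of a presheaf of tensor categories \cite{Vas}, and sketches their construction from a field net and a morphism of $\pi_1(M)$ into the gauge group \cite{Vas2}. Dappiaggi, Ruzzi and Vasselli relate them to flat potentials, quoting the structure theory from \cite{BR}; see \cite{DRV}. Ciolli, Ruzzi and Vasselli \cite{CRV} prove a covariant analogue of (B), with the deformation of paths as an axiom and a selection criterion essentially of the form \eqref{key} below. Our passage from \eqref{key} to a 1--cocycle is the same as theirs. To our knowledge the classification in Corollary \ref{class} has not been stated before.

Besides standard causal geometry \cite{One} and generalities on tensor categories, we use three published results, each stated where it is needed. Two come from \cite{Ruz}: the approximation of curves by paths, and the charge structure of \emph{topologically trivial} 1--cocycles. The third is an extension theorem for Cauchy surfaces \cite{BS}. All three are also inputs of \cite{BR}.

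\section{Charged sectors and net cohomology}
\label{sec:net}

This section fixes the setting, which is that of \cite{BR}.

\subsection{Diamonds and paths}

Write $J(S)=J^+(S)\cup J^-(S)$, write $S\perp S'$ if $S\cap J(S')=\emptyset$, and put $S^\perp\doteq M\setminus cl(J(S))$. A \emph{closed coordinate ball} in a manifold is the preimage of a closed Euclidean ball contained in the range of a chart. A \emph{diamond} is a relatively compact set $D(G)$, where $D$ is the domain of dependence and $G$ is the interior of a closed coordinate ball in a spacelike Cauchy surface. The set $K$ of diamonds is a base of $M$ formed by connected and simply connected sets. A \emph{subspacetime} is an open connected globally hyperbolic subset of $M$, that is, an open connected causally convex one.

A \emph{1--simplex} $b$ consists of diamonds $\partial_0b,\partial_1b\subseteq|b|$, and goes from $\partial_1b$ to $\partial_0b$. We call $|b|$ its support. A \emph{2--simplex} $c$ is a triangle of 1--simplices with supports in one diamond, such that $\partial_0c*\partial_2c$ and $\partial_1c$ have the same endpoints. A \emph{path} $p:\partial_1p\to\partial_0p$ is a composable string $b_n*\cdots*b_1$, and $\overline p$ is its reverse. \emph{Homotopy} of paths is generated by exchanging $\partial_0c*\partial_2c$ with $\partial_1c$. Loops over a diamond $o$, up to homotopy, form a group $\pi_1(K,o)$.

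A path \emph{approximates} a curve $\gamma$ if, for some partition $0=s_0<\dots<s_n=1$, we have $\gamma([s_{i-1},s_i])\subset|b_i|$, $\gamma(s_{i-1})\in\partial_1b_i$ and $\gamma(s_i)\in\partial_0b_i$. We use \cite[Lemma 2.17, Theorem 2.18]{Ruz}:
\begin{itemize}
\item[(P)] Two paths with the same endpoints, approximating two curves with the same endpoints, are homotopic if and only if the curves are. Moreover $\pi_1(K,o)\cong\pi_1(M)$.
\end{itemize}
Every path approximates some curve. Conversely, let a family of diamonds be a base of an open set $U$. By compactness, a curve in $U$ running from a member $a$ of the family to a member $a'$ is approximated by a path $a\to a'$ made of members of the family. We say that a path lies \emph{in} a subspacetime $N$ if its supports have closure in $N$. By (P), if $N$ is simply connected, paths in $N$ with the same endpoints are homotopic.

\subsection{The observable net and the selection criterion}

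Let $a\mapsto\cA(a)$ be an isotonous net of unital $\mathrm C^*$--algebras over $K$. The reference representation is a family of faithful representations $\pi^0_a$, compatible with inclusions, on an infinite dimensional separable Hilbert space $\cH_0$. The algebras $\cR(a)\doteq\pi^0_a(\cA(a))''$ are assumed to satisfy:
\begin{itemize}
\item \emph{causality}: $\cR(a)\subseteq\cR(e)'$ if $a\perp e$;
\item \emph{irreducibility}: $\bigcap_a\cR(a)'=\mathbb C1$;
\item \emph{outer regularity}: $\cR(a)=\bigcap\{\cR(\tilde a):cl(a)\subset\tilde a\}$;
\item the \emph{Borchers property}: if $cl(a)\subset\tilde a$, every non-zero projection of $\cR(a)$ is the range projection of an isometry of $\cR(\tilde a)$;
\item \emph{punctured Haag duality}: $\cR(a)=\bigcap\{\cR(e)':e\perp a,\ cl(e)\perp x\}$ for every point $x\perp cl(a)$.
\end{itemize}
Taking $x\in a^\perp$ gives \emph{Haag duality}, $\cR(a)=\bigcap_{e\perp a}\cR(e)'$.

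A (unitary) \emph{net representation} $\{\pi,\psi\}$ consists of representations $\pi_a$ of $\cA(a)$ on one Hilbert space, and of unitaries $\psi_{a\tilde a}$ for $\tilde a\subseteq a$, with
\[
\psi_{a\tilde a}\,\pi_{\tilde a}(A)=\pi_a(A)\,\psi_{a\tilde a}\quad(A\in\cA(\tilde a)),\qquad \psi_{a\tilde a}\psi_{\tilde a\hat a}=\psi_{a\hat a}\ .
\]
An arrow to $\{\pi',\psi'\}$ is a family of operators with $T_a\pi_a=\pi'_aT_a$ and $T_a\psi_{a\tilde a}=\psi'_{a\tilde a}T_{\tilde a}$. The representation is \emph{causal} if $\pi_a$ and $\pi_e$ commute when $a\perp e$. A causal net representation is \emph{sharply localized} if there are unitaries $W^{Ne}_a$ onto $\cH_0$, defined whenever $N$ is a simply connected subspacetime containing the closures of two diamonds $a\perp e$, such that
\begin{equation}\label{sc}
W^{Ne}_a\pi_a=\pi^0_aW^{Ne}_a,\qquad W^{Ne}_a\psi_{a\tilde a}=W^{Ne}_{\tilde a},\qquad W^{Ne}_a=W^{N'e}_a\quad(N\subseteq N').
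\end{equation}
These representations form the category $\SC$.

A \emph{1--cocycle} is a family of unitaries with $z(\partial_0c)z(\partial_2c)=z(\partial_1c)$. It extends multiplicatively to paths; $z(p)$ depends only on the homotopy class of $p$, and $z(\overline p)=z(p)^*$. The objects of $\rZ^1$ are the \emph{local} 1--cocycles, those with $z(b)\in\cR(|b|)$. An arrow $t\in(z,z')$ is a family $t_a\in\cR(a)$ with $t_{\partial_0b}z(b)=z'(b)t_{\partial_1b}$. The full subcategory $\rZ^1_t$ consists of the \emph{topologically trivial} objects, those equal to $1$ on all loops. It contains $\iota(b)\doteq1$. An arrow in $(\iota,\iota)$ is constant, so it is a scalar by causality and irreducibility.

\section{The localization of the fundamental group}

We begin with parts (A) and (B).

\begin{theorem}\label{loc}
Let $z\in\rZ^1$.
\begin{itemize}
\item[(i)] If both endpoints of $p$ are causally disjoint from a diamond $e$, then $z(p)\in\cR(e)'$.
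\item[(ii)] The group algebra $\cR^z(M,a)\doteq\{z(\ell):\ell\text{ a loop over }a\}''$ is contained in $\cR(a)$.
\end{itemize}
\end{theorem}
\begin{proof}
The path $p$ approximates a curve with endpoints in $e^\perp$. By Lemma \ref{deform} this curve can be deformed into $e^\perp$. By (P), $p$ is homotopic to a path whose supports lie in $e^\perp$, and causality gives (i). Then (ii) follows by Haag duality.
\end{proof}

Applying (i) to $\overline{q'}*q$ we obtain a fact that will be used repeatedly:
\begin{equation}\label{indep}
z(q)Az(q)^*=z(q')Az(q')^*\quad\text{if }A\in\cR(e),\ \ \partial_0q=\partial_0q',\ \ \partial_1q,\partial_1q'\perp e .
\end{equation}

\begin{theorem}\label{equiv}
The categories $\SC$ and $\rZ^1$ are equivalent.
\end{theorem}

The proof is in Appendix \ref{app:equiv}. The sections in between do not depend on it.

\section{The topological content}

We now prove the statement from which the rest of the paper follows. Fix a diamond $o$, the pole, and put $\Gamma\doteq\pi_1(K,o)$. Fix a \emph{path-frame}, namely paths $p_a:o\to a$ with $p_o$ homotopically trivial. For $p:a\to a'$ put
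\[
g_p\doteq[\,\overline{p_{a'}}*p*p_a\,]\in\Gamma .
\]
Then $g_{q*p}=g_qg_p$, $g_{p_a}=1$, and $g_\ell=[\ell]$ for loops over $o$.

\subsection{Splitting}

Consider pairs $(u,\theta)$, where $u\in\rZ^1_t$ and $\theta$ is a morphism from $\Gamma$ to the unitary group of $(u,u)$. An arrow from $(u,\theta)$ to $(u',\theta')$ is a $t\in(u,u')$ with $t\,\theta(g)=\theta'(g)\,t$ for all $g$. Define
\begin{equation}\label{twist}
u^\theta(p)\doteq u(p)\,\theta(g_p)_{\partial_1p}\ .
\end{equation}

\begin{theorem}\label{split}
The map $(u,\theta)\mapsto u^\theta$, taken to be the identity on arrows, is an isomorphism from the category of pairs onto $\rZ^1$.
\end{theorem}
\begin{proof}
Since $\theta(g)\in(u,u)$, expression \eqref{twist} is multiplicative in $p$. It is homotopy invariant and local, so $u^\theta\in\rZ^1$. It determines the pair, because $u^\theta(p_a)=u(p_a)$ and $u^\theta(g)=\theta(g)_o$.

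Conversely, given $z\in\rZ^1$, put $V_a\doteq z(p_a)$ and
\[
u(p)\doteq V_{\partial_0p}V_{\partial_1p}^*\ ,\qquad\theta(g)_a\doteq V_a\,z(g)\,V_a^*\ .
\]
Homotopy invariance gives $z(p)=V_{\partial_0p}\,z(g_p)\,V_{\partial_1p}^*=u(p)\,\theta(g_p)_{\partial_1p}$. Now $\theta(g)_a$ is the value of $z$ on a loop over $a$, so it lies in $\cR(a)$ by Theorem \ref{loc}. Hence $u(b)=z(b)\,\theta(g_b)^*_{\partial_1b}\in\cR(|b|)$. Thus $u\in\rZ^1_t$, $\theta(g)\in(u,u)$ and $z=u^\theta$.

Finally, an arrow $t\in(u^\theta,u'^{\,\theta'})$ satisfies $t_au(p_a)=u'(p_a)t_o$, so it belongs to $(u,u')$. For $t\in(u,u')$, the relation $t_{\partial_0p}u^\theta(p)=u'^{\,\theta'}(p)t_{\partial_1p}$ reduces to $t\,\theta(g_p)=\theta'(g_p)\,t$.
\end{proof}

For $z=u^\theta$, the \emph{charge component} and the \emph{topological component} of \cite{BR} are
\[
\dec z\doteq u\ ,\qquad\chi_z(b)\doteq z(g_b)=\theta(g_b)_o\ .
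\]
Evaluation at the pole identifies $(u,u)$ with the von Neumann algebra
\[
(u,u)_o=\textstyle\bigcap_a u(p_a)^*\,\cR(a)\,u(p_a)\ .
\]
Under this identification,
\begin{equation}\label{comm}
\cR^z(M,o)=\theta(\Gamma)''\subseteq(u,u)\ ,\qquad(z,z)=(u,u)\cap\theta(\Gamma)'\ .
\end{equation}
So if $z$ is irreducible, meaning that $(z,z)=\mathbb C1$, then both $(u,u)$ and $\cR^z(M,o)$ are factors: their centres lie in $(z,z)$. If in addition $\Gamma$ is Abelian, $\theta$ is a character.

\subsection{Joining}

Let $u\in\rZ^1_t$ and $V_a\doteq u(p_a)$. A 1--cocycle $\varphi$ with values in $\cR(o)$, not necessarily local, is \emph{joinable} with $u$ if it takes values in $(u,u)_o$. The \emph{join} is
\begin{equation}\label{join}
(\varphi\Join u)(b)\doteq u(b)\,V_{\partial_1b}\,\varphi(b)\,V_{\partial_1b}^*=V_{\partial_0b}\,\varphi(b)\,V_{\partial_1b}^*\ .
\end{equation}

\begin{theorem}\label{jointhm}
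\emph{(i)} If $\varphi$ and $u$ are joinable, then $z=\varphi\Join u$ belongs to $\rZ^1$, $\chi_z$ is equivalent to $\varphi$ through unitaries of $\cR(o)$, and $\dec z$ is equivalent to $u$ in $\rZ^1_t$.

\emph{(ii)} For every $z\in\rZ^1$, the components are joinable and $z=\chi_z\Join\dec z$.
\end{theorem}
\begin{proof}
(i) The first expression in \eqref{join} is local and the second is a 1--cocycle. Put $s_a\doteq\varphi(p_a)\in(u,u)_o$ and $t_a\doteq V_as_aV_a^*\in\cR(a)$. Then $z(p_a)=V_as_a$, whence
\[
\chi_z(b)=s_{\partial_0b}^*\,\varphi(b)\,s_{\partial_1b}\ ,\qquad\dec z(b)=t_{\partial_0b}\,u(b)\,t_{\partial_1b}^*\ .
\]
(ii) This is \eqref{twist}.
\end{proof}

This proves part (C).

\section{Charge structure}

We now read off the charge structure of $\rZ^1$ from that of $\rZ^1_t$. Throughout this section $z=u^\theta$ and $z'=u'^{\,\theta'}$.

\subsection{Tensor structure}

We recall the formulas of \cite{Ruz,BR}. For a point $x$, let $K_x\doteq\{a\in K:cl(a)\perp x\}$. For $a,e\in K_x$ put
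\[
y^z_x(a)(A)\doteq z(q)\,A\,z(q)^*\ ,\qquad A\in\cR(e)\ ,
\]
where $q$ is a path to $a$ from a diamond that contains $x$ and is causally disjoint from $e$. By \eqref{indep} the choice of $q$ is immaterial. One $q$ serves for finitely many $e$, so $y^z_x(a)$ extends to a morphism of the $\mathrm C^*$--algebra generated by these $\cR(e)$. For paths $p,q$ in $K_x$ starting at $a$, put $z(p)\times z'(q)\doteq z(p)\,y^z_x(a)(z'(q))$. Then define
\begin{equation}\label{tensor}
\begin{gathered}
(z\otimes z')(b)\doteq z(b)\times z'(b)\ ,\qquad(t\otimes t')_a\doteq t_a\,y^z_x(a)(t'_a)\ ,\\
\eps(z,z')_a\doteq\big(z'(q)\times z(p)\big)^*\,\big(z(p)\times z'(q)\big)\ .
\end{gathered}
\end{equation}
Here $x$ is any point with $|b|\in K_x$, respectively $a\in K_x$; the arrow $t$ has source $z$; and $\partial_0p\perp\partial_0q$.

A \emph{left inverse} of an object $z$ is a family of linear maps $\Phi:(z\otimes z_1,z\otimes z_2)\to(z_1,z_2)$ that is positive and unital and satisfies
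\[
\Phi(X\otimes1)=\Phi(X)\otimes1\ ,\qquad\Phi\big((1_z\otimes S)X(1_z\otimes T)\big)=S\,\Phi(X)\,T\ .
\]
It is \emph{faithful} if it annihilates no non-zero positive arrow. A \emph{conjugate} of $z$ is an object $\overline z$ with arrows $r\in(\iota,\overline z\otimes z)$ and $\overline r\in(\iota,z\otimes\overline z)$ such that $(\overline r^*\otimes1)(1\otimes r)=1_z$ and $(r^*\otimes1)(1\otimes\overline r)=1_{\overline z}$.

The topologically trivial theory is the following result of \cite[Section 4]{Ruz}. As in \cite{BR}, it is applied to relatively compact diamonds.
\begin{itemize}
\item[(T)] On $\rZ^1_t$, formulas \eqref{tensor} do not depend on the choices made, and define a symmetric tensor $\mathrm C^*$--category with unit $\iota$, direct sums and subobjects. Every object has a left inverse. An irreducible object $v$ having a left inverse with $\Phi(\eps(v,v))\neq0$ has a conjugate.
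\end{itemize}

\begin{theorem}\label{tens}
Formulas \eqref{tensor} make $\rZ^1$ a symmetric tensor $\mathrm C^*$--category with direct sums and subobjects. Tensor products of arrows are those of $\rZ^1_t$, and
\[
z\otimes z'=(u\otimes u')^{\theta\otimes\theta'}\ ,\qquad\eps(z,z')=\eps(u,u')\ ,
\]
where $(\theta\otimes\theta')(g)\doteq\theta(g)\otimes\theta'(g)$.
\end{theorem}
\begin{proof}
In the definition of $y^z_x(a)$ choose $q=p_a*\overline{p_{a'}}$, with $a'$ the initial diamond. Then $z(q)=u(q)$, so $y^z_x(a)=y^u_x(a)$. This proves the claim on arrows. If $t\in(u,u)$, then $t_a=u(q)t_{a'}u(q)^*$ with $t_{a'}\in\cR(e)'$, so $t_a$ commutes with the range of $y^u_x(a)$. Inserting \eqref{twist} therefore gives
\[
z(p)\times z'(q)=\big(u(p)\times u'(q)\big)\,\big(\theta(g_p)\otimes\theta'(g_q)\big)_a\ .
\]
For $p=q=b$ this is the formula for $z\otimes z'$. It also gives
\[
\eps(z,z')_a=\Big(\big(\theta'(g_q)\otimes\theta(g_p)\big)^*\,\eps(u,u')\,\big(\theta(g_p)\otimes\theta'(g_q)\big)\Big)_a=\eps(u,u')_a\ ,
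\]
by naturality of $\eps$ in $\rZ^1_t$. Naturality shows as well that $\eps(u,u')$ intertwines $\theta\otimes\theta'$ with $\theta'\otimes\theta$, and tensor products of equivariant arrows are equivariant. So, by Theorem \ref{split}, these are arrows of $\rZ^1$. The axioms are identities that already hold in $\rZ^1_t$.

If isometries $w,w'$ realize $u\oplus u'$, the action $w\theta w^*+w'\theta'w'^*$ yields $z\oplus z'$. A projection of $(z,z)$ has the form $ww^*$ for an isometry $w$ of $\rZ^1_t$, and the action $w^*\theta w$ yields the subobject.
\end{proof}

\subsection{Statistics}

An object $z$ has \emph{finite statistics} if it has a faithful left inverse, and a left inverse for which $\Phi(\eps(z,z))^2$ is a non-zero scalar. We use the following general facts about symmetric tensor $\mathrm C^*$--categories with irreducible unit, direct sums and subobjects \cite{DHR,LR}. An object with finite statistics is a finite direct sum of irreducible ones with finite statistics. Conjugates pass to finite direct sums. A conjugate provides a faithful left inverse
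\begin{equation}\label{linv}
\Phi(X)=\|r\|^{-2}\,(r^*\otimes1)(1_{\overline z}\otimes X)(r\otimes1)\ .
\end{equation}

The symmetry represents the permutations of $n$ letters in $(z^{\otimes n},z^{\otimes n})$. Let $E^+_n(z)$ and $E^-_n(z)$ be the totally symmetric and antisymmetric projections.

\begin{lemma}[DHR]\label{pauli}
Let $\Phi$ be a left inverse of $z$ with $\Phi(\eps(z,z))=\lambda1_z$, and let $s=\pm1$.
\begin{itemize}
\item[(i)] If $s\lambda<0$, then $E^s_n(z)=0$ for some $n$.
\item[(ii)] If $E^s_d(z)\neq0=E^s_{d+1}(z)$, then $\lambda=-s/d$.
\end{itemize}
\end{lemma}
\begin{proof}
Decomposing into cosets of the stabilizer of the first letter gives
\[
(n+1)E^s_{n+1}=1\otimes E^s_n+sn\,(1\otimes E^s_n)(\eps(z,z)\otimes1)(1\otimes E^s_n)\ .
\]
Hence $(n+1)\,\Phi(E^s_{n+1})=(1+sn\lambda)\,E^s_n$. This gives (ii), and (i) by positivity of $\Phi$.
\end{proof}

Thus, for irreducible $z$ with finite statistics, $\lambda(z)=\kappa(z)/d(z)$ does not depend on $\Phi$. Here $\kappa(z)=\pm1$ is the \emph{statistical phase} and $d(z)\in\mathbb N$ is the \emph{statistical dimension}.

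\subsection{The topological dimension}

Let $v\in\rZ^1_t$, and let $\sigma$ be a unitary representation of $\Gamma$ on $\mathbb C^n$. Realize $u=v^{\oplus n}$ by isometries $w_1,\dots,w_n\in(v,u)$, and define
\begin{equation}\label{box}
\sigma\boxtimes v\doteq u^\theta\ ,\qquad\theta(g)\doteq\sum_{i,j}\sigma_{ij}(g)\,w_iw_j^*\ .
\end{equation}
Arrows between such direct sums are matrices with entries in $(v,v')$, and $\Gamma$ acts only on the matrix indices. So Theorem \ref{split} gives
\begin{equation}\label{hom}
(\sigma\boxtimes v,\sigma'\boxtimes v')\cong(\sigma,\sigma')\otimes(v,v')\ .
\end{equation}

\begin{theorem}\label{dim}
Let $z\in\rZ^1$ be irreducible with finite statistics. Then $\cR^z(M,o)$ is a factor of type $\mathrm I_n$ with $n\le d(z)$. Moreover $z=\sigma\boxtimes v$, where $\sigma$ is irreducible of dimension $n$ and $v\in\rZ^1_t$ is irreducible with finite statistics.
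\end{theorem}
\begin{proof}
Put $m=d(z)+1$ and $s=-\kappa(z)$. By Theorem \ref{tens} and Lemma \ref{pauli}, $E^s_m(u)=E^s_m(z)=0$.

Suppose that $(u,u)$ contains $m$ mutually orthogonal non-zero projections $f_i$, and put $f=f_1\otimes\cdots\otimes f_m$. Each $f_i$ is the range projection of an isometry, hence so is $f$, and $f\neq0$. Conjugation by a non-trivial permutation moves $f$ to a projection orthogonal to it. Therefore
\[
0=f\,E^s_m(u)\,f=f/m!\ ,
\]
a contradiction. Since $(u,u)$ is a factor, it is a full matrix algebra $\mathbb M_n$ with $n\le d(z)$.

A minimal projection and a system of matrix units give $u=v^{\oplus n}$ with $v$ irreducible, and put $\theta$ in the form \eqref{box}. By \eqref{hom}, $\sigma$ is irreducible. So $\theta(\Gamma)$ spans $\mathbb M_n$, and $\cR^z(M,o)\cong\mathbb M_n$ by \eqref{comm}.

By naturality, $w_1^{\otimes m}E^s_m(v)=E^s_m(u)\,w_1^{\otimes m}=0$, so $E^s_m(v)=0$. By (T), $v$ has a left inverse, and Lemma \ref{pauli}(ii) shows that $\Phi(\eps(v,v))\ne0$. Hence $v$ has a conjugate, a faithful left inverse and finite statistics.
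\end{proof}

The integer $\tau(z)\doteq n$ is the \emph{topological dimension} of $z$.

\section{Existence and classification}

It remains to show that every pair $(\sigma,v)$ occurs.

\begin{theorem}\label{exist}
Let $\sigma$ be an irreducible $n$--dimensional unitary representation of $\Gamma$, and let $v\in\rZ^1_t$ be irreducible with finite statistics. Then $z=\sigma\boxtimes v$ is irreducible, has finite statistics, and has the conjugate $\overline\sigma\boxtimes\overline v$. Moreover
\[
\kappa(z)=\kappa(v)\ ,\qquad d(z)=n\,d(v)\ ,\qquad\tau(z)=n\ ,
\]
and the representation $g\mapsto z(g)$ is equivalent to $1_{\cH_0}\otimes\sigma$.
\end{theorem}
\begin{proof}
Irreducibility follows from \eqref{hom}. The unitary $\cH_0\otimes\mathbb C^n\to\cH_0$, $(\xi_i)_i\mapsto\sum_i(w_i)_o\,\xi_i$, carries $1\otimes\sigma(g)$ to $\theta(g)_o=z(g)$. This gives the last claim, and $\cR^z(M,o)\cong\mathbb M_n$.

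Let $r,\overline r$ solve the conjugate equations for $v$ and $\overline v$. Let $\overline w_i$ be the isometries defining $\overline\sigma\boxtimes\overline v$, where $\overline\sigma$ is the complex conjugate of $\sigma$. The arrows
\[
R\doteq\sum_i(\overline w_i\otimes w_i)\,r\ ,\qquad\overline R\doteq\sum_i(w_i\otimes\overline w_i)\,\overline r
\]
solve the conjugate equations for $v^{\oplus n}$ and $\overline v^{\oplus n}$. They are $\Gamma$--invariant, because $\sum_j\overline{\sigma_{ij}(g)}\,\sigma_{kj}(g)=\delta_{ik}$. By Theorems \ref{split} and \ref{tens}, they solve the conjugate equations for $z$ and $\overline\sigma\boxtimes\overline v$.

Since $\|R\|^2=n\|r\|^2$, the faithful left inverses \eqref{linv} of $z$ and $v$ are related by
\begin{equation}\label{avg}
\Phi^z(X)=\frac1n\sum_i\Phi^v\big((w_i^*\otimes1)\,X\,(w_i\otimes1)\big)\ .
\end{equation}
For $X=\eps(z,z)=\eps(u,u)$, naturality turns the argument of $\Phi^v$ into $(1\otimes w_i)\,\eps(v,v)\,(1\otimes w_i^*)$. Hence
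\[
\Phi^z(\eps(z,z))=\frac{\lambda(v)}n\sum_iw_iw_i^*=\frac{\lambda(v)}n\,1_z\ .\qedhere
\]
\end{proof}

Taking $v=\iota$, for which $\lambda(\iota)=1$, proves part (E). The next statement completes part (D), and with it the Main Theorem.

\begin{corollary}\label{class}
The map $(\sigma,v)\mapsto\sigma\boxtimes v$ is a bijection, on equivalence classes, from the pairs of Theorem \ref{exist} onto the irreducible objects of $\rZ^1$ with finite statistics. In particular $\tau(z)$ divides $d(z)$. Every object with finite statistics has a conjugate.
\end{corollary}
\begin{proof}
The map is surjective by Theorem \ref{dim} and injective by \eqref{hom}. Conjugates of irreducible objects are given by Theorem \ref{exist}, and they pass to direct sums.
\end{proof}

\begin{remark}
The further properties of $\tau$ found in \cite{BR} can now be read off. We have $\tau(\overline z)=\tau(z)$, and $\tau(z)=d(z)$ exactly when $d(v)=1$. The right side of \eqref{avg} makes sense on $(u,u)$ and sends $w_jw_k^*$ to $\delta_{jk}/n$. So the left inverse induces the normalized trace of $\cR^z(M,o)$, whose value on $z(g)$ is the normalized character of $\sigma$.
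\end{remark}

\section{Comments and outlook}

Outside Theorem \ref{equiv}, the only geometric fact added to the topologically trivial theory is that a curve can be moved off the causal shadow of a diamond. This fails in two spacetime dimensions, and the argument says nothing there. Theorems \ref{split} and \ref{tens} require no assumption on statistics. A classification of all sectors is thus reduced to the study of actions of $\pi_1(M)$ on topologically trivial 1--cocycles, including those with infinitely many summands. We have not attempted it.

\appendix

\section{Proof of Theorem \ref{equiv}}
\label{app:equiv}

We define a functor from $\rZ^1$ to $\SC$ and show that it is full, faithful and essentially surjective. For $\tilde a\subseteq a$, let $b_{a\tilde a}$ be the 1--simplex from $\tilde a$ to $a$ with support $a$. A net representation defines a 1--cocycle, not necessarily local,
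\[
\zeta(b)\doteq\psi^*_{|b|\,\partial_0b}\,\psi_{|b|\,\partial_1b}\ ,\qquad\text{with}\quad\zeta(b_{a\tilde a})=\psi_{a\tilde a}\ .
\]
The cocycle identity holds because $|b|$ can be replaced here by any larger diamond.

\medskip\noindent\emph{The functor.} For $z\in\rZ^1$ put $\psi^z_{a\tilde a}\doteq z(b_{a\tilde a})$, and define $\pi^z_a$ by
\begin{equation}\label{piz}
z(p)\,\pi^z_a(A)\,z(p)^*=\pi^0_a(A)\ ,\qquad p:a\to e,\quad e\perp a\ .
\end{equation}
By \eqref{indep} this does not depend on $p$ or $e$. Replacing $p$ by $p*b_{a\tilde a}$ shows that $\{\pi^z,\psi^z\}$ is a net representation, and its 1--cocycle $\zeta$ is $z$. The unitaries $W^{Ne}_a\doteq z(p)$, with $p:a\to e$ in $N$, satisfy \eqref{sc}.

For causality, fix $x\in a^\perp$ and let $e'\perp a$ with $cl(e')\perp x$. In \eqref{piz} choose for $e$ a small diamond around $x$, causally disjoint from both $a$ and $e'$. Theorem \ref{loc} gives $\pi^z_a(A)\in\cR(e')'$. By punctured Haag duality $\pi^z_a(A)\in\cR(a)$, so the representation is causal.

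\medskip\noindent\emph{Arrows.} Let $T$ be any family of operators with $T_{\partial_0p}\,z(p)=z'(p)\,T_{\partial_1p}$ for all paths. Arrows of either category have this property. If $e\perp a$, conjugating along a path from $a$ to $e$ and using \eqref{piz} shows that
\[
T_a\pi^z_a=\pi^{z'}_aT_a\iff T_e\in\cR(a)'\ .
\]
By Haag duality, $T$ is an arrow of $\SC$ if and only if it is an arrow of $\rZ^1$. So the functor, taken to be the identity on arrows, is full and faithful.

\medskip\noindent\emph{Essential surjectivity.} Let $\{\pi,\psi\}\in\SC$ and $e\in K$. Using Lemma \ref{sub}, choose a simply connected subspacetime $N\supset cl(e)$, a diamond $a\perp e$ with closure in $N$, and a path $p:a\to e$ in $N$. Put
\[
S_e\doteq W^{Ne}_a\,\zeta(p)^*\ .
\]
This does not depend on $p$, since $N$ is simply connected. By the second relation in \eqref{sc} it is unchanged when $a$ is shrunk, so it does not depend on $a$, because $N\cap e^\perp$ is connected (Lemma \ref{sub}(i)). It does not depend on $N$, by the third relation and Lemma \ref{sub}(ii).

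Define the 1--cocycle $z(b)\doteq S_{\partial_0b}\,\zeta(b)\,S^*_{\partial_1b}$. For all $N,a,e,p$ as above we have $z(p)S_a=W^{Ne}_a$. Hence
\begin{equation}\label{key}
z(p)\,S_a\pi_a(A)S_a^*\,z(p)^*=\pi^0_a(A)\ .
\end{equation}

We show that $z$ is local. Let $cl(a)\perp cl(|b|)$. By Lemma \ref{sub}(iii) both closures lie in one simply connected $N$. Applying \eqref{key} to a path $p:a\to\partial_1b$ in $N$, and then to $b*p$, gives $z(b)\in\cR(a)'$. Now let $cl(|b|)\subset\tilde a$. Since $J(\tilde a)$ is open, $a\perp\tilde a$ implies $cl(a)\perp cl(|b|)$. So $z(b)\in\cR(\tilde a)$ by Haag duality, and $z(b)\in\cR(|b|)$ by outer regularity.

Thus $z\in\rZ^1$. Comparing \eqref{key} with \eqref{piz} gives $S_a\pi_aS_a^*=\pi^z_a$, while $S_a\psi_{a\tilde a}S_{\tilde a}^*=\psi^z_{a\tilde a}$ by the definition of $z$. So $S$ is a unitary arrow from $\{\pi,\psi\}$ to $\{\pi^z,\psi^z\}$. \qed

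\section{Remarks on the causal structure}

We use the following standard facts \cite[Chapter 14]{One}. The set $J(S)$ is open for $S$ open, and closed for $S$ compact. A spacelike Cauchy surface $\cC$ is connected and is met exactly once by every inextendible causal curve. For $V\subseteq\cC$ we have
\[
D(V)=\{x:J(x)\cap\cC\subseteq V\}\ .
\]
This set is causally convex, and it is open if $V$ is open in $\cC$. Sliding along the flow lines of a complete timelike vector field is a deformation retraction of $M$ onto $\cC$. The flow line through $x$ meets $\cC$ in $J(x)$, so we obtain:
\begin{itemize}
\item[(S)] If $N$ is causally convex and $V\subseteq N\subseteq D(V)$, the sliding retracts $N$, within itself, onto $V$.
\end{itemize}

Let $e=D(G)$ be a diamond, with $G\subset\cC$ and $B=cl(G)$. Then
\begin{equation}\label{compl}
e^\perp=M\setminus J(B)=D(\cC\setminus B)\ ,\qquad cl(e)\perp e^\perp\ ,\qquad cl(e)\subseteq D(B)\ .
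\end{equation}
Indeed, $J(e)=J(G)$ lies in the closed set $J(B)$. It is dense there: if $x\in J^\pm(B)$ and $x'\in I^\pm(x)$, the open set $I^\mp(x')$ meets $B$, hence $G$. Further, the open set $J(e^\perp)$ misses $e$, hence $cl(e)$, and it contains $J(\cC\setminus B)$.

\begin{lemma}\label{deform}
Let $B$ be a closed coordinate ball in a spacelike Cauchy surface $\cC$ of a connected 4--dimensional globally hyperbolic spacetime $M$. Every curve with endpoints in $M\setminus J(B)$ is homotopic, with fixed endpoints, to a curve in $M\setminus J(B)$. This set is non-empty and connected.
\end{lemma}
\begin{proof}
Slide the curve into $\cC$. By (S) its endpoints move within $M\setminus J(B)=D(\cC\setminus B)$, so we may assume that the curve lies in $\cC$ and has endpoints outside $B$. Take a slightly larger concentric closed ball $B'$ that misses the endpoints. Since $\dim\cC=3$, a small deformation makes the curve miss the centre. Then push its part inside $B'$ radially onto $\partial B'$. The result lies in $\cC\setminus B$. The last claim follows since $\partial B'\ne\emptyset$ and $M$ is connected.
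\end{proof}

The next lemma is needed only in Appendix \ref{app:equiv}. It uses the theorem of Bernal and S\'anchez \cite[Theorem 1.1 and the remark ending Section 4]{BS}: in a globally hyperbolic spacetime, every compact, acausal, spacelike hypersurface with boundary, connected or not, lies in a spacelike Cauchy surface.

\begin{lemma}\label{sub}
Let $e$ be a diamond, and let $N_1,N_2$ be subspacetimes containing $cl(e)$, possibly equal to $M$.
\begin{itemize}
\item[(i)] $N_1\cap e^\perp$ is non-empty and connected.
\item[(ii)] $N_1\cap N_2$ contains a simply connected subspacetime that contains $cl(e)$.
\item[(iii)] If $a$ is a diamond with $cl(a)\perp cl(e)$, some simply connected subspacetime contains $cl(a)\cup cl(e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B\subset\cC$ be the closed base of $e$. Choose a slightly larger concentric closed ball $B'\subset N_1\cap N_2\cap\cC$, with interior $G'$.

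(i) Extend $B'$ to a spacelike Cauchy surface of the spacetime $N_1$. By causal convexity and \eqref{compl}, $N_1\cap e^\perp$ is the complement of the causal set of $B$ computed in $N_1$. Apply Lemma \ref{deform} to $N_1$.

(ii) The set $D(G')\cap N_1\cap N_2$ is open and causally convex. It contains $cl(e)$ by \eqref{compl}, and it retracts onto $G'$ by (S).

(iii) The union of the closed bases of $a$ and $e$ is acausal, so it lies in a spacelike Cauchy surface. There, join the two disjoint balls by an embedded arc and thicken the union to a simply connected open set $U$. The subspacetime $D(U)$ is simply connected by (S), and contains both closures by \eqref{compl}.
\end{proof}

\end{document}
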